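\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Fluxonium: exact gates near the lowest error allowed by flux noise and dielectric loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluxonium processor of Bao \textit{et al.} reached an iSWAP fidelity of $99.72\%$, and later fluxonium gates have reached $99.94\%$. Here we ask how far the noise measured in that processor allows the error to fall. For inductively coupled qubits, we derive a lower bound on the iSWAP error that holds for every control. We then construct a universal gate set that is exact without the rotating-wave approximation and insensitive to static flux offsets at first order. The error of any circuit built from these gates grows at most linearly with its duration, whatever the infrared cutoff of the $1/f$ noise. With the dielectric loss and flux noise reported in 2021, a 7.4~ns iSWAP has an error below $4.0\times10^{-5}$, within a factor of 1.8 of the lower bound. At the coupling strength of the original device, the error is within $11\%$ of the bound. These results are theoretical. They hold to leading order in the noise, for two-level qubits of equal frequency with a tunable coupler.
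\end{abstract}
\maketitle

The cost of fault-tolerant quantum computing depends strongly on the error of the two-qubit gate. Fluxonium~\cite{manucharyan} is well placed to lower this error, because its two lowest levels are long-lived and lie far from all the others. Bao \textit{et al.}~\cite{bao} built a processor from two capacitively coupled fluxonia and measured errors of $3\times10^{-4}$ for single-qubit gates and $2.8\times10^{-3}$ for a 50~ns iSWAP. Decoherence dominated the iSWAP error. They suggested lower qubit frequencies, inductive coupling and tunable couplers as the way forward.

Much of that program has since been carried out. Capacitive couplers support CZ gates above $99.9\%$~\cite{ding,zhan}. Inductive coupling has given a flux-modulated CZ gate~\cite{ma}, a $99.91\%$ gate with a tunable coupler~\cite{weiss,zhang24}, and a $99.94\%$ CNOT~\cite{lin}, the best fluxonium result we know of. Numerical proposals that include decoherence predict errors of about $10^{-3}$ for a 6~ns $\sqrt{\text{iSWAP}}$~\cite{chakraborty}, $1.9\times10^{-4}$ for a CZ~\cite{rosenfeld}, and below $10^{-4}$ for a flux-pulsed $\sqrt{\text{iSWAP}}$~\cite{chen}, each under its own noise assumptions.

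These works evaluate particular pulses, which leaves two questions. The first is how much better any other pulse could be. The second is whether a small error per gate survives in a long circuit. Flux noise is correlated over many gates, so its error amplitudes can add coherently. We answer both questions for the architecture of Refs.~\cite{weiss,zhang24}, using the noise measured in Ref.~\cite{bao}. All results are analytic, and we report no experiment or simulation.

We consider any number of fluxonia biased near half a flux quantum. With $\hbar=1$ and Pauli operators $X_q,Y_q,Z_q$, the Hamiltonian is
\begin{equation}
H=\sum_q\Big[\frac{\Delta}{2}Z_q+\epsilon_q(t)X_q\Big]+\sum_{q<p}J_{qp}(t)X_qX_p .
\label{eq:H}
\end{equation}
Here $\Delta$ is the qubit frequency at the sweet spot, $\epsilon_q$ is set by the flux line of qubit $q$, and $J_{qp}$ is set by a coupler. The peak value of $|J_{qp}|$ is $J$.

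Flux noise and dielectric loss both act on the junction phase, which is proportional to $X_q$. They add a term $\sum_qX_q\xi_q$ with independent baths of symmetrized spectrum~\cite{nguyen,zhang21}
\begin{equation}
S(\omega)=\frac{a}{|\omega|}+\frac{b\,\omega^2}{2\omega_T}\coth\frac{|\omega|}{2\omega_T},
\label{eq:S}
\end{equation}
where $\omega_T=k_BT$. The data of Ref.~\cite{bao} give $a=9.20\times10^{11}~\text{s}^{-2}$ and $b=1.88\times10^{-6}$ at $T=30$~mK (see Supplementary Information, which contains all derivations). To second order in the noise, the entanglement infidelity of a whole circuit is
\begin{equation}
I=\sum_q\int\frac{d\omega}{2\pi}\,S(\omega)F_q(\omega),
\label{eq:I}
\end{equation}
where $F_q$ is the filter function~\cite{green} of $X_q$. We assign to a gate the amount that it adds to $I$, or to our bound on $I$. We quote this as an average gate error $r$ by multiplying by $2/3$ for one qubit and $4/5$ for two.

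Two sum rules constrain $F_q$. Its total weight is fixed by the circuit duration $t_c$, as is known for Floquet qubits~\cite{huang,mundada}. Since $S\ge2\sqrt{ab}$ at all frequencies, and an iSWAP takes a time of at least $\pi/2J$~\cite{vidal}, every implementation has
\begin{equation}
r\ \ge\ r_{\min}=\frac{8\pi}{5}\frac{\sqrt{ab}}{J}.
\label{eq:lower}
\end{equation}
This holds for all qubit frequencies and all single-qubit controls. The second moment of $F_q$ is also fixed, because every control in Eq.~\eqref{eq:H} commutes with $X_q$. As a result, no flux or coupler pulse, however strong, can raise the dielectric error per unit time above
\begin{equation}
\gamma_d=b\Delta\sqrt{1+\Delta^2/4\omega_T^2},
\label{eq:gd}
\end{equation}
which is close to the idle value.

Only the flux noise then needs to be engineered. We follow the curve $R_q(t)=\int^tX_q(t')\,dt'$ in the Heisenberg picture, as in the geometric approach to dynamically corrected gates~\cite{zeng,buterakos}. For an idle qubit it is the circle $R_q=Y_q/\Delta$. We call a gate \textit{closed} if it returns each of its qubits to the relation $R_q=Y_q/\Delta$. For every circuit of closed gates and idle periods,
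\begin{equation}
I\le\sum_q\Big\{I_0+\int_0^{t_c}\!\Big[\gamma_d+\frac{a}{2\Delta}\big(1+\Delta^2\|R_q\|^2\big)\Big]dt\Big\}.
\label{eq:upper}
\end{equation}
The constant $I_0$ is about the error of idling for one Larmor period. Within each gate, $\|R_q\|$ does not depend on the rest of the circuit. The bound is therefore a sum of fixed costs, one per gate. It needs no randomization and no Markov approximation, and it contains no infrared cutoff.

Closed single-qubit gates can be made from baseband flux steps, the type of control used in Refs.~\cite{zhang21,campbell}. Each step tilts the precession axis by an angle $\eta$, with $\tan\eta=2\epsilon/\Delta$, and lasts for half a turn, $\pi\cos\eta/\Delta$. Four steps with tilts $(u,-v,v,-u)$ give exactly $e^{i\beta Y/2}$ with $\beta=4(u+v)$. The gate is closed when
\begin{equation}
\sin2u\,\sin(u+2v)=\sin2v\,\sin v ,
\label{eq:one}
\end{equation}
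and a solution exists for every $0<\beta\le\pi$. In the rotating frame, the starting time selects any axis on the equator. At $\Delta=2\pi\times200$~MHz, a $\pi/2$ rotation takes 9.8~ns and has $r<3.0\times10^{-5}$. This is ten times below the average error in Ref.~\cite{bao} and similar to the best measured values~\cite{rower}.

We complete the gate set with an iSWAP that leaves both qubits at their sweet spots. The coupler pulse is a staircase with an odd number $N\ge3$ of steps,
\begin{equation}
J_j=J_1,\,J,\,\dots,\,J,\,J_1,\qquad
\tau_j=\frac{\pi}{\sqrt{\Delta^2+J_j^2}},
\label{eq:stair}
\end{equation}
where $\tau_j$ is the duration of step $j$. These durations complete one full counter-rotating oscillation between $\ket{00}$ and $\ket{11}$ in every step. Let $x=J_1\tau_1$ and $y=J\tau_2$ be the areas of an outer and an inner step. The gate is exactly an iSWAP, and is closed for both qubits, when
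\begin{equation}
2x+(N-2)y=\frac{\pi}{2},\quad
J_1=(J-J_1)(\cos x+\sin x).
\label{eq:two}
\end{equation}
These equations have a unique solution with $0<J_1<J$ for every such $N$. The gate time satisfies $t_g\le\pi/2J+2\pi/\Delta$, so closure costs at most one Larmor period above the speed limit. Timing an unwanted rotation to complete whole cycles is a known device~\cite{barends,weiss}, and at weak coupling the outer steps reduce to the half-height steps of classical input shaping~\cite{singer}. To our knowledge, the exact closure conditions~\eqref{eq:one} and~\eqref{eq:two} and the circuit bound~\eqref{eq:upper} are new.

\begin{table}[t]
\caption{\label{tab:main}The closed iSWAP under the dielectric loss and flux noise of Ref.~\cite{bao}. The last two columns are the upper bound from Eq.~\eqref{eq:upper} and the lower bound of Eq.~\eqref{eq:lower}.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
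$N$ & $J/2\pi$ & $\Delta/2\pi$ & $t_g$ & $r\le$ & $r_{\min}$\\
 & (MHz) & (MHz) & (ns) & & \\ \hline
3 & 47.6 & 200 & 7.39 & $3.97\times10^{-5}$ & $2.20\times10^{-5}$\\
11 & 5.6 & 112.3 & 48.9 & $2.09\times10^{-4}$ & $1.87\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:main} gives two operating points. The three-step gate has a fidelity above $99.996\%$. Its error is 70 times below that measured in Ref.~\cite{bao} and 15 times below that in Ref.~\cite{lin}. Its coupling lies within the calculated range of the coupler in Ref.~\cite{zhang24}, although above the range measured there. The eleven-step gate uses the coupling of Ref.~\cite{bao}, whose level splitting was $2J=2\pi\times11.2$~MHz. In about the same gate time, it lowers the error from relaxation and flux noise from their estimate of $1.3\times10^{-3}$ to $2.1\times10^{-4}$. As $J\to0$, with $\Delta$ kept near $\sqrt{a/b}=2\pi\times111$~MHz, the ratio of the two bounds tends to 1.002. The optimal iSWAP error at weak coupling is thus determined to $0.2\%$.

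Several effects lie outside this model, and we examine them for the three-step gate. Rounding the steps with the 0.2~ns error-function edges of Ref.~\cite{bao} adds a coherent error that is provably below $4\times10^{-6}$. Higher levels add about $2\times10^{-6}$, according to a perturbative estimate that is not a proof. A frequency mismatch of 0.1~MHz adds at most $2.2\times10^{-6}$. The full iSWAP therefore needs tunable qubit frequencies, for example from a split junction, while an exact $\sqrt{\text{iSWAP}}$ remains available for mismatches up to 33~MHz. Finally, the qubits of Ref.~\cite{bao} showed additional dephasing of unidentified origin, with $T_\phi=30$ and $13~\mu$s. If it persisted as white noise, it would dominate and raise the error to $3.7\times10^{-4}$, still below the best measured fluxonium value.

In summary, we have bounded the iSWAP error of inductively coupled fluxonia from both sides. The upper bound comes from explicit pulses and holds in every circuit. The lower bound shows that, at a given coupling, further pulse optimization can gain at most a factor of 1.8 for the fast gate and 1.11 for the slow one.

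These predictions do not replace a measured record. They extrapolate the noise of one device to lower frequencies, and they treat the coupler as ideal. They do indicate where further gains must come from. Equation~\eqref{eq:lower} improves only with stronger coupling, weaker flux noise, or a smaller product of loss tangent and temperature. Schemes that populate higher levels or a mediating mode are not covered by it. An exactly closed gate of similar speed for unequal qubit frequencies remains to be found.

\clearpage
\onecolumngrid
\begin{center}{\large\bf Supplementary Information}\end{center}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{table}{0}\renewcommand{\thetable}{S\arabic{table}}

\section{Processor parameters}

Write the fluxonium Hamiltonian as $4E_Cn^2+\frac12E_L(\varphi+2\pi\,\delta\Phi/\Phi_0)^2+E_J\cos\varphi$, where $\delta\Phi$ is the flux measured from the sweet spot. Within the lowest doublet, $\varphi=\varphi_{01}X$, so $\epsilon=2\pi E_L\varphi_{01}\delta\Phi/\Phi_0$. The resulting model, Eq.~\eqref{eq:H}, is the effective Hamiltonian of Refs.~\cite{weiss,zhang24} without its kilohertz-scale $ZZ$ term.

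We define $S(\omega)=\int dt\,e^{i\omega t}\frac12\langle\{\xi(t),\xi(0)\}\rangle$, so that an idle qubit has $1/T_1=2S(\Delta)$. The flux spectrum $2\pi A^2/|\omega|$ and the dielectric rate $(\omega^2\varphi_{01}^2\tan\delta/4E_C)\coth(\omega/2\omega_T)$ then give Eq.~\eqref{eq:S} with
\begin{equation}
a=2\pi\Big(2\pi E_L\varphi_{01}\frac{A}{\Phi_0}\Big)^2,\qquad
b=\frac{\omega_T\varphi_{01}^2\tan\delta}{4E_C}.
\end{equation}
From qubit $A$ of Ref.~\cite{bao} we take $E_C/2\pi=1.398$~GHz, $E_L/2\pi=0.523$~GHz, $\tan\delta=1.7\times10^{-6}$, $T=30$~mK, and the larger of the two reported flux amplitudes, $A=5.9~\mu\Phi_0$. The frequency $\Delta$ is lowered by raising $E_J$. We fix $\varphi_{01}=\pi$. This overestimates the noise in a deep double well, whose minima lie inside $\pm\pi$. Both bounds scale as $\varphi_{01}^2$, so their ratio does not depend on this choice. The constants are
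\begin{equation}
a=9.2025\times10^{11}~\text{s}^{-2},\quad b=1.8756\times10^{-6},\quad
\omega_T=3.9276\times10^{9}~\text{s}^{-1},\quad \sqrt{ab}=1313.8~\text{s}^{-1}.
\end{equation}
Flattening the $1/f$ spectrum below a cutoff $\omega_{\rm ir}\ll\sqrt{a/b}$ changes neither bound.

\section{Decoherence}

\subsection{Filter functions}

For operators on a register of dimension $d$, let $(A,B)=\tr(A^\dagger B)/d$, with norm $\|\cdot\|$. Pauli strings are orthonormal in this inner product. Time-dependent operators are Heisenberg operators of the noiseless evolution.

Switching on a bath with $S\propto\omega^2$ abruptly would produce a spurious ultraviolet divergence. We therefore multiply the noise by a window $w(t)$ that equals 1 during the circuit, $0\le t\le t_c$. The window rises and falls linearly over one Larmor period $P=2\pi/\Delta$ on either side, while the qubits idle. Put $f_q(t)=w(t)X_q(t)$.

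Let $U_I$ be the propagator in the interaction picture, and let $K=\tr U_I/d$, with the trace taken over the qubits. The entanglement fidelity is the bath average $\langle K^\dagger K\rangle$. Since $\tr f_q=0$, the Dyson series gives
\begin{equation}
K=1-\sum_{q,p}\iint_{t>s}\big(f_q(t),f_p(s)\big)\,\xi_q(t)\xi_p(s)\,dt\,ds+\dots
\end{equation}
The baths are independent and stationary, with zero mean. To second order, therefore,
\begin{equation}
I=\sum_q\iint\big(f_q(t),f_q(s)\big)\tfrac12\langle\{\xi_q(t),\xi_q(s)\}\rangle\,dt\,ds .
\end{equation}
This is Eq.~\eqref{eq:I} with $F_q(\omega)=\|\int e^{i\omega t}f_q(t)\,dt\|^2$. All bounds on $I$ refer to this second-order quantity, which describes circuits with $I\ll1$.

\subsection{Sum rules}

The Heisenberg equations of Eq.~\eqref{eq:H} include
\begin{equation}
\dot X_q=-\Delta Y_q,\qquad
\dot Y_q=\Delta X_q-2\epsilon_qZ_q-2\sum_pJ_{qp}Z_qX_p .
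\label{eq:heis}
\end{equation}
The first equation contains no control. Since $X_q(t)$ and $Y_q(t)$ are orthonormal, $\|f_q\|^2=w^2$ and $\|\dot f_q\|^2=\Delta^2w^2+\dot w^2$. Parseval's theorem gives, for all controls,
\begin{equation}
\int\frac{d\omega}{2\pi}F_q=\int w^2dt=t_c+\frac{2P}{3},\qquad
\int\frac{d\omega}{2\pi}(\omega^2-\Delta^2)F_q=\int\dot w^2dt=\frac2P .
\label{eq:sum}
\end{equation}
The second relation is an analogue of the $f$-sum rule. Define $R_q(t)=\int_{-\infty}^tf_q\,dt'$. If $R_q$ vanishes after the window, then also
\begin{equation}
\int\frac{d\omega}{2\pi}\frac{F_q}{\omega^2}=\int\|R_q\|^2dt .
\label{eq:sum3}
\end{equation}

\subsection{Lower bound}

From $z\coth z\ge1$ we have $S\ge a/|\omega|+b|\omega|\ge2\sqrt{ab}$. The first sum rule uses only $\|X_q\|=1$, so it holds for any Hamiltonian on the qubits. Each qubit thus contributes at least $2\sqrt{ab}\,t_c$ to $I$.

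We use one published result~\cite{vidal}. Suppose that instantaneous local gates are free, and that an interaction with canonical coefficients $(h_1,h_2,h_3)$ acts for a time $t$. Producing the iSWAP, whose canonical coordinates are $(\pi/4,\pi/4,0)$, requires $(h_1+h_2+h_3)t\ge\pi/2$. The coupling $X_AX_B$ has coefficients $(1,0,0)$, and its sign can be changed locally. Hence $\int|J_{AB}|\,dt\ge\pi/2$ and $t_g\ge\pi/2J$.

A sequence of $M$ such gates has $I\ge M\cdot4\sqrt{ab}\cdot\pi/2J$. Dividing by $M$ and multiplying by $4/5$ gives Eq.~\eqref{eq:lower}.

\subsection{Upper bound}

\textit{Dielectric loss.} We have $z^2\coth^2z=z^2+z^2/\sinh^2z\le z^2+1$. It follows that
\begin{equation}
\omega^2\coth\frac{|\omega|}{2\omega_T}\le h(\omega^2),\qquad h(s)=\sqrt{s^2+4\omega_T^2s}.
\end{equation}
The function $h$ is concave, since $h''=-4\omega_T^4/h^3$. Thus $h(\omega^2)\le h(\Delta^2)+h'(\Delta^2)(\omega^2-\Delta^2)$, and $h'(\Delta^2)\le h(\Delta^2)/\Delta^2$ because $h(0)=0$. With $\gamma_d=bh(\Delta^2)/2\omega_T$, Eq.~\eqref{eq:sum} bounds the dielectric error of each qubit by
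\begin{equation}
\gamma_d\Big(t_c+\frac{2P}{3}+\frac{2}{P\Delta^2}\Big)\le\gamma_d\,(t_c+0.72P).
\label{eq:diel}
\end{equation}
This step does not require closed gates.

\textit{Flux noise.} On the rising ramp $X_q=\dot Y_q/\Delta$, so integration by parts gives
\begin{equation}
R_q=\frac{wY_q}{\Delta}-\frac1\Delta\int^t\dot w\,Y_q\,dt' .
\end{equation}
The last term has norm at most $1/\pi\Delta$, and it vanishes after the full period. Hence $R_q(0)=Y_q(0)/\Delta$. During the circuit, define the defect $D_q=R_q-Y_q/\Delta$. By Eq.~\eqref{eq:heis},
\begin{equation}
\dot D_q=\frac2\Delta\Big(\epsilon_qZ_q+\sum_pJ_{qp}Z_qX_p\Big).
\label{eq:D}
\end{equation}
A gate is closed if the integral of Eq.~\eqref{eq:D} over the gate vanishes for each of its qubits. A static offset $\xi X_q$ then has the first-order effect $\xi[Y_q(t_g)-Y_q(0)]/\Delta$, which is only the tilt of the idle eigenbasis.

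In a circuit, simultaneous gates act on disjoint qubits and all unused couplers are off. The earlier evolution conjugates the defect of each gate by a fixed unitary, which preserves its norm. For closed gates, $D_q$ therefore vanishes between gates, and $\|R_q\|$ inside a gate is independent of the circuit. The falling ramp brings $R_q$ to zero by the same integration by parts, so Eq.~\eqref{eq:sum3} applies.

On either ramp $\Delta\|R_q\|\le w+1/\pi$, so each ramp contributes at most $0.76P$ to $\Delta^2\int\|R_q\|^2dt$. The inequality $1/|\omega|\le(1+\Delta^2/\omega^2)/2\Delta$ now bounds the flux-noise error by
\begin{equation}
\frac{a}{2\Delta}\int_0^{t_c}\big(1+\Delta^2\|R_q\|^2\big)dt+1.1\,\frac{aP}{\Delta}.
\end{equation}
Adding Eq.~\eqref{eq:diel} proves Eq.~\eqref{eq:upper}, with $I_0=1.1P(\gamma_d+a/\Delta)$.

\subsection{Other noise}

The first sum rule also holds with $Z_q$ in place of $X_q$. White dephasing therefore adds $t_c/2T_\phi$ per qubit to $I$, whatever the pulse. For $t_g=7.39$~ns and $T_\phi=30$ and $13~\mu$s, this adds $\frac25t_g\sum_qT_{\phi,q}^{-1}=3.26\times10^{-4}$ to $r$.

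For the estimates below, we treat flux noise between 1~Hz and 200~MHz as a static offset of variance $\langle\xi^2\rangle=(a/\pi)\ln(2\times10^8)=5.6\times10^{12}~\text{s}^{-2}$. A single two-qubit gate with a defect $D$ on each qubit then has an extra error of about $\frac85\langle\xi^2\rangle\|D\|^2$. The quadratic frequency shift $2\xi^2/\Delta$, which is omitted from $I$, gives a phase of about $7\times10^{-5}$ per three-step gate.

\section{Single-qubit gates}

\subsection{Pulse and closure}

During a step of tilt $\eta$, the Hamiltonian is $\Omega L/2$ with $\Omega=\Delta/\cos\eta$ and $L=Z\cos\eta+X\sin\eta$. The step lasts $\pi/\Omega$ and has propagator $-iL$. Two successive steps multiply to $-L_2L_1=-e^{i(\eta_1-\eta_2)Y}$. The sequence $(u,-v,v,-u)$ therefore gives $e^{2i(u+v)Y}$. Reversing the flux reverses the rotation.

Let $L_\perp=X\cos\eta-Z\sin\eta$, so that $Z=L\cos\eta-L_\perp\sin\eta$. Within a step, $L$ is constant, $\dot Y=\Omega L_\perp$, and $Y$ changes sign. Integrating $\dot D=Z\tan\eta$ over step $j$ gives
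\begin{equation}
\frac1\Delta\Big[\frac\pi2\sin2\eta_j\,\tilde L_j+2(-1)^{j-1}\sin^2\eta_j\,Y\Big],
\qquad \tilde L_j=L_1\cdots L_{j-1}L_jL_{j-1}\cdots L_1 .
\end{equation}
The $Y$ terms sum to zero for our sequence. Conjugation by $L_k$ reflects a direction $\psi$ in the $ZX$ plane to $2\eta_k-\psi$. The four operators $\tilde L_j$ thus point along $\psi_j=u,\ 2u+v,\ 2u+3v,\ 3u+4v$. Identifying this plane with the complex numbers,
\begin{equation}
\sum_j\sin2\eta_j\,e^{i\psi_j}=-2ie^{2i(u+v)}\big[\sin2u\sin(u+2v)-\sin2v\sin v\big].
\end{equation}
This vanishes exactly when Eq.~\eqref{eq:one} holds. Fix $u+v=\beta/4$ with $0<\beta\le\pi$. The bracket is negative at $u=0$. It is positive at $u=v\le\pi/8$, where $\sin3u>\sin u$. A solution lies in between.

\subsection{Decoherence error}

For $\beta=\pi/2$ the solution is $u=0.11645$ and $v=0.27625$, and $\Delta t_g=2\pi(\cos u+\cos v)=12.286$. Integrating $\|\dot D\|=|\tan\eta|$ from the nearer end of the gate gives $\Delta\|R\|\le1+\pi(\sin u+\sin v)=2.222$. At $\Delta=2\pi\times200$~MHz we have $\gamma_d=2387~\text{s}^{-1}$ and $a/\Delta=732.3~\text{s}^{-1}$. Equation~\eqref{eq:upper} then gives $r\le2.98\times10^{-5}$.

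\section{Two-qubit gates}

\subsection{Exact iSWAP}

With $\epsilon_A=\epsilon_B=0$, the Hamiltonian conserves $Z_AZ_B$. Let $\Pi_e$ project onto $\{\ket{00},\ket{11}\}$ and $\Pi_o$ onto $\{\ket{01},\ket{10}\}$. During step $j$, the Hamiltonian is $\Delta\sigma_z+J_j\sigma_x$ in the even sector and $J_j\sigma_x$ in the odd sector. With the durations of Eq.~\eqref{eq:stair}, each step acts as $-1$ in the even sector. At the end $t_j$ of step $j$, with $t_0=0$,
\begin{equation}
U(t_j)=(-1)^j\Pi_e+e^{-i\alpha_jX_AX_B}\Pi_o,\qquad \alpha_j=\sum_{k\le j}J_k\tau_k .
\label{eq:U}
\end{equation}
For odd $N$ and $\alpha_N=\pi/2$, this is $-(\Pi_e+iX_AX_B\Pi_o)$, the iSWAP up to a global sign.

\subsection{Closure}

The operator $\Xi=Z_AY_B$ commutes with $X_AX_B$, and it obeys $\dot\Xi=\Delta Z_AX_B$. Equation~\eqref{eq:D} becomes $\dot D_A=2J_{AB}\dot\Xi/\Delta^2$. Let $\delta J_j$ be the jump of the coupling at $t_j$. Summation by parts gives
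\begin{equation}
D_A(t)=\frac{2}{\Delta^2}\big[J_{AB}(t)\,\Xi(t)-C(t)\big],\qquad
C(t)=\sum_{t_j<t}\delta J_j\,\Xi(t_j).
\label{eq:C}
\end{equation}
Since $\Xi$ exchanges the two sectors, Eq.~\eqref{eq:U} yields
\begin{equation}
\Xi(t_j)=(-1)^j\,\Xi\,e^{i\alpha_jX_AX_BZ_AZ_B}
=(-1)^j\big(Z_AY_B\cos\alpha_j-X_A\sin\alpha_j\big).
\end{equation}
Identify the orthonormal pair $(Z_AY_B,-X_A)$ with $(1,i)$, so that $\Xi(t_j)$ becomes $(-1)^je^{i\alpha_j}$. The staircase has four jumps, at $j=0,1,N-1,N$. After the pulse,
\begin{equation}
C=J_1-(J-J_1)e^{ix}-(J-J_1)\,ie^{-ix}+iJ_1
=(1+i)\big[J_1-(J-J_1)(\cos x+\sin x)\big].
\end{equation}
Thus $D_A$ vanishes exactly when the second condition of Eq.~\eqref{eq:two} holds. The Hamiltonian is symmetric under exchange of the qubits, so $D_B$ vanishes too.

A step of area $z$ has height $\Delta g(z)$ and duration $\sqrt{\pi^2-z^2}/\Delta$, where $g(z)=z/\sqrt{\pi^2-z^2}$. Equation~\eqref{eq:two} therefore reduces to
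\begin{equation}
g\Big(\frac{\pi/2-2x}{N-2}\Big)=g(x)\Big[1+\frac{1}{\cos x+\sin x}\Big],\qquad 0<x<\frac{\pi}{2N}.
\label{eq:root}
\end{equation}
The left side decreases with $x$. The right side increases, because the logarithmic derivative of $g(x)/(\cos x+\sin x)$ exceeds $1/x-1>0$. The left side is the larger one at $x=0$ and the smaller one at $x=\pi/2N$. There is exactly one root.

\subsection{Decoherence error}

On the outer steps $\|C\|=J_1$. On the inner steps, the closure condition gives $\|C\|=|J_1-(J-J_1)e^{ix}|=\sqrt2(J-J_1)\sin x$. The operators $Y_A(t)$ and $\Xi(t)$ are orthonormal. By Eq.~\eqref{eq:C}, $\Delta\|R_q\|$ is at most
\begin{equation}
\rho_1=\sqrt{1+\frac{4J_1^2}{\Delta^2}}+\frac{2J_1}{\Delta}\quad\text{(outer steps)},\qquad
\rho_2=\sqrt{1+\frac{4J^2}{\Delta^2}}+\frac{2\sqrt2(J-J_1)\sin x}{\Delta}\quad\text{(inner steps)}.
\end{equation}
Let $\overline{\rho^2}=[2\tau_1\rho_1^2+(N-2)\tau_2\rho_2^2]/t_g$. Equation~\eqref{eq:upper} gives
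\begin{equation}
r\le\frac85\,t_g\Big[\gamma_d+\frac{a}{2\Delta}\big(1+\overline{\rho^2}\big)\Big].
\label{eq:r}
\end{equation}
Table~\ref{tab:S} lists the values that lead to Table~\ref{tab:main}. They can be checked by substitution into Eq.~\eqref{eq:root}.

\begin{table}[h]
\caption{\label{tab:S}Pulse parameters and rates. The last two columns are in s$^{-1}$, at the frequencies of Table~\ref{tab:main}.}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$N$ & $x$ & $y$ & $J_1/\Delta$ & $J/\Delta$ & $\Delta t_g$ & $\rho_1$ & $\rho_2$ & $\overline{\rho^2}$ & $\gamma_d$ & $a/\Delta$\\ \hline
3 & 0.42175 & 0.72729 & 0.13547 & 0.23797 & 9.2826 & 1.3070 & 1.2262 & 1.641 & 2387 & 732.3\\
11 & 0.081245 & 0.156478 & 0.025870 & 0.049870 & 34.520 & 1.0531 & 1.0105 & 1.037 & 1329 & 1304
\end{tabular}
\end{ruledtabular}
\end{table}

The inner steps last $(\pi/2-2x)/J$ in total, and each outer step lasts less than $\pi/\Delta$. This proves $t_g\le\pi/2J+2\pi/\Delta$. Since $\pi/2N<y<\pi/[2(N-2)]$, we also have $\Delta/J=1/g(y)=2N+O(1)$. For small $J$, we can therefore choose $N$ so that $\Delta=\omega_*+O(J)$, where $\omega_*=\sqrt{a/b}$. Then $\overline{\rho^2}=1+O(J/\omega_*)$, and Eq.~\eqref{eq:r} becomes
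\begin{equation}
1\le\frac{r}{r_{\min}}\le\frac12\Big(1+\sqrt{1+\omega_*^2/4\omega_T^2}\Big)+O(J/\omega_*)=1.002+O(J/\omega_*).
\end{equation}

\subsection{Rectangular pulses}

Two equal steps of area $\pi/4$ also give an exact iSWAP, up to $Z$ rotations. The error of one such gate can be comparable to ours, but the gate is not closed: $C=J(1-i)$. Following it by the same pulse with $J\to-J$ gives the identity, with $C=2J(1-i)$. After $M$ repetitions of this pair the defect is $M$ times larger, so its contribution to $I$ grows as $M^2$. Closure excludes this growth in every circuit.

\subsection{Finite rise time}

Convolve the staircase with a Gaussian of standard deviation $\sigma$, and let $G$ be a random variable with this distribution. The total area is unchanged, so the odd sector remains exact. The running area changes by
\begin{equation}
\phi(t)=\sum_j\delta J_j\,\kappa(t-t_j),\qquad \kappa(s)=\mathbb E\,\max(G-|s|,0).
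\end{equation}
Direct integration gives $\int\kappa\,ds=\sigma^2/2$ and $\int|s|\kappa\,ds=\mathbb E|G|^3/6\le0.266\sigma^3$. We also have $\sum_j|\delta J_j|=2J$. Finally, $|\phi|\le\frac J2\mathbb E|G|\le0.4J\sigma$, because the coupling stays within $J/2$ of the constant $J/2$.

In the frame $e^{-i\phi\sigma_x}$, the even-sector Hamiltonian differs from that of the staircase by
\begin{equation}
V=\Delta\big[\sigma_y\sin2\phi+\sigma_z(\cos2\phi-1)\big].
\end{equation}
Let $W$ be the propagator of $V$ in the interaction picture of the staircase. In operator norm, $\int\|V\|_{\rm op}dt\le\mu=2J\Delta\sigma^2$. There are three contributions to $W-1$.
\begin{enumerate}
\item The Dyson remainder beyond first order is at most $\mu^2/2$.
\item Replacing $V$ by $2\Delta\phi\sigma_y$ in the first-order term costs at most $2\Delta\int\phi^2dt\le0.4J\sigma\mu$.
\item The remaining term is $2\Delta\sum_j\delta J_j\int\kappa(s)\sigma_y(t_j+s)\,ds$. The even-sector propagator is $\pm1$ at each $t_j$, so $\sigma_y(t_j+s)$ is within $2J|s|$ of its uncoupled value at time $s$. That value does not depend on $j$, and it drops out because $\sum_j\delta J_j=0$. The rest is at most $8\Delta J^2\times0.266\sigma^3$.
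\end{enumerate}
Together these give
\begin{equation}
\|W-1\|_{\rm op}\le\Delta J^2\sigma^3(2.93+2\Delta\sigma).
\end{equation}
Suppose that one sector has an error in $SU(2)$ with eigenvalues $e^{\pm i\vartheta}$. The average gate error is then
\begin{equation}
\tfrac45\big[1-\cos^4(\vartheta/2)\big]\le\tfrac25\big[2\sin(\vartheta/2)\big]^2\le\tfrac25\vartheta^2 .
\label{eq:su2}
\end{equation}
For $N=3$ and $\sigma=0.2$~ns, we find $2\sin(\vartheta/2)=\|W-1\|_{\rm op}\le3.1\times10^{-3}$. The error is below $4\times10^{-6}$.

The rounded pulse is not exactly closed. Its defect is $-(2/\Delta^2)\int\dot J_{AB}\,\Xi\,dt$. Rounding changes $\Xi(t)$ by at most $\mu$, and along the staircase $\|\ddot\Xi\|\le\Delta\sqrt{\Delta^2+4J^2}$. Taylor expansion about each $t_j$ gives
\begin{equation}
\|D\|\le\frac{4J}{\Delta^2}\Big(\mu+\frac{\sigma^2\Delta}{2}\sqrt{\Delta^2+4J^2}\Big)\le\frac{0.062}{\Delta}.
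\end{equation}
The estimated effect on one gate is $2\times10^{-8}$. These small residuals are coherent and can accumulate if left uncalibrated. Equation~\eqref{eq:upper} itself is proved for exactly closed pulses.

\subsection{Frequency mismatch}

Let the qubit frequencies be $\Delta\pm\delta$. The even sector depends only on their mean, so it still returns exactly. The odd sector gains a term $\delta\sigma_z$, which causes an error angle $\vartheta\le|\delta|t_g$. By Eq.~\eqref{eq:su2}, the error is at most $\frac25(\delta t_g)^2$. For $N=3$ and $2\delta=2\pi\times0.1$~MHz, this is $2.2\times10^{-6}$.

For a larger mismatch, multiply all step heights by $\lambda\in[0,1]$ and adjust the durations by Eq.~\eqref{eq:stair}. The modulus of the swap amplitude is 0 at $\lambda=0$ and at least $\cos(\delta t_g)$ at $\lambda=1$. If $|\delta|t_g\le\pi/4$, it equals $1/\sqrt2$ for some $\lambda$. Both sectors have unit determinant, so this gate is exactly $\sqrt{\text{iSWAP}}$ up to $Z$ rotations. For $N=3$, this covers frequency differences up to 33~MHz. The gate is in general not closed. The derivation of Eq.~\eqref{eq:C} gives $\|D\|\le4J/(\Delta^2-\delta^2)$, for an estimated extra error of at most about $5\times10^{-6}$ in one gate.

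\subsection{Higher levels and coupler noise}

This subsection gives leading-order estimates for $N=3$, which are not rigorous bounds. We take the coupling to be $J_{AB}(t)\varphi_A\varphi_B/\varphi_{01}^2$, and we assume $\omega_{21}\ge2\pi\times4$~GHz and $2.5\le\varphi_{01}\le\pi$. The Thomas-Reiche-Kuhn rule $\sum_k\omega_{kj}|\varphi_{kj}|^2=4E_C$ limits the weight of the higher levels to
\begin{equation}
\nu=\max_{j=0,1}\sum_{k\ge2}\frac{|\varphi_{kj}|^2}{\varphi_{01}^2}
\le\frac{4E_C/\varphi_{01}^2+\Delta}{\omega_{21}}\le0.28 .
\end{equation}

By parity, the second-order effective Hamiltonian is diagonal. It contains a common frequency shift, which can be absorbed into the step durations, and a $ZZ$ shift $\zeta$. Virtual excitation of both qubits, or of one, gives
\begin{equation}
|\zeta|\lesssim J_{AB}^2\Big(\frac{\nu^2}{\omega_{21}}+\frac{4\nu\Delta}{\omega_{21}^2-\Delta^2}\Big).
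\end{equation}
With $\int J_{AB}^2dt=0.287\Delta$, the conditional phase is $\chi\lesssim2\times10^{-3}$. The resulting error is $\chi^2/20\lesssim2\times10^{-7}$.

The rounded edges suppress the first-order leakage amplitude by $e^{-(\omega_{21}-\Delta)^2\sigma^2/2}\approx10^{-5}$, which makes it negligible. Noise excites each qubit out of its doublet at a rate of at most about
\begin{equation}
\Big(1+\frac{\Delta\varphi_{01}^2}{4E_C}\Big)\frac{\omega_{21}\tan\delta}{e^{\omega_{21}/\omega_T}-1}+\frac{a\nu}{\omega_{21}}\approx110~\text{s}^{-1},
\end{equation}
where $\tan\delta$ is the loss tangent. This adds $1.6\times10^{-6}$ per gate.

A fractional error $s$ in the coupler amplitude costs about $\frac25(\pi s/2)^2\approx s^2$, so a stability of $10^{-3}$ suffices. The internal modes and losses of the coupler are not modeled.

\end{document}
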